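\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\elw}{elw}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\CH}{CH}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ra}{\rightarrow}

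\title{On the indices of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Esnault--Levine--Wittenberg indices of a surface are three integers, the first of which is the greatest common divisor of the degrees of its closed points. Koll\'ar proposed a list of fourteen triples as the complete list of the indices of K3 surfaces. We prove that his list is correct, and that all fourteen triples occur over $\Q(t)$. In particular there are K3 surfaces of index 24 over $\Q(t)$.

The ten triples whose first entry divides 12 occur over every number field. We do not decide whether the other four occur over $\Q$. We show that they do not occur over any local field, and that over a global field of odd characteristic they would contradict the integral Tate conjecture for 1-cycles.
\end{abstract}
\maketitle

\section{Introduction}\label{sec: intro}

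The index $\ind(X)$ of a variety $X$ over a field is the greatest common divisor of the degrees of its closed points. The second Chern class of a K3 surface is a zero-cycle of degree 24, so the index of a K3 surface divides 24, whatever the field and the degree of the polarization. Building on the work of Esnault, Levine and Wittenberg \cite{ELW}, Koll\'ar introduced in \cite{Ko} the finer invariants $\elw_i(X)$. They are the greatest common divisors of the Euler characteristics of the coherent sheaves whose support has dimension at most $i$, so that $\elw_0(X)=\ind(X)$.

For a K3 surface the triple $(e_0,e_1,e_2)=(\elw_0,\elw_1,\elw_2)$ satisfies
\begin{equation}\label{eq: admissible}
e_2\mid e_1\mid e_0,\qquad e_2=\gcd(2,e_1),\qquad e_0\mid 12e_2,\qquad e_0\mid 2e_1.
\end{equation}
These conditions have fourteen solutions:
$$\begin{array}{|c|l|}
\hline
e_2=1&(1,1,1),\ (2,1,1),\ (3,3,1),\ (6,3,1)\\
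\hline
e_2=2,\ e_0\mid 12&(2,2,2),\ (4,2,2),\ (4,4,2),\ (6,6,2),\ (12,6,2),\ (12,12,2)\\
\hline
8\mid e_0&(8,4,2),\ (8,8,2),\ (24,12,2),\ (24,24,2)\\
\hline
\end{array}$$
In \cite[Section 4]{Ko} Koll\'ar poses the problem of proving that each of them is realized by a K3 surface over a suitable field, or even over $\Q$.

Over special fields the index is small: for example it is 1 or 2 over $\C((t))$, by \cite{ELW}. Hassett and Tschinkel studied the index in \cite{HT} and proved that it is a derived invariant of K3 surfaces. The closest earlier result is in the recent preprint \cite{PI}, where the index of the generic polarized K3 surface of genus $g$ is shown to be $2\gcd(g^2-1,12)$. So the value 24 is attained over the function field of a 19-dimensional complex moduli space.

Here we solve Koll\'ar's problem, using a field of transcendence degree one over $\Q$. In Theorem \ref{theorem: main} we obtain:

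\medskip
{\bf Theorem }{\it A triple of positive integers is the triple of indices of a K3 surface if and only if it satisfies \eqref{eq: admissible}. All these triples are realized by K3 surfaces over $\Q(t)$.}
\medskip

For ten of the triples the variable $t$ is not needed (see Theorem \ref{theorem: number fields}):

\medskip
{\bf Theorem }{\it Let $k$ be a number field. Every triple which satisfies \eqref{eq: admissible} and $e_0\mid 12$ is realized by a K3 surface over $k$. In particular there are K3 surfaces of index 12 over $\Q$.}
\medskip

Most of our surfaces lie in the Weil restriction of a conic, which is a form of $(\PP^1)^3$ or of $(\PP^1)^4$. They are parametrized by a vector space, so by weak approximation we can impose the 2-primary part of the index at one place and the 3-primary part at another. The second index is then governed by the Picard group, which we control by a theorem of Serre and by the corestriction of the Brauer class of the conic. These tools are collected in Section \ref{sec: prelim}. The local conditions are found in Section \ref{sec: local}. The main one is Proposition \ref{prop: eight}, which gives index 8 over $\Q((t))$. The two theorems are proved in Section \ref{sec: global}.

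The stronger form of Koll\'ar's problem, over $\Q$, remains open for the four triples with $8\mid e_0$. Section \ref{sec: remarks} contains two results which lead us to expect that these four do not occur. Over a local field the index of a K3 surface divides 12 (Proposition \ref{prop: local bound}). The same holds over a global field of odd characteristic, if the integral Tate conjecture for 1-cycles is true (Proposition \ref{prop: function fields}).

\section{Preliminary results}\label{sec: prelim}

This section fixes the notation and gathers the standard facts that we need. All K3 surfaces are smooth and projective. If $Y$ is a variety over a field $k$, we write $\overline{Y}$ for its base change to an algebraic closure $\overline{k}$. If $K$ is any extension of $k$, then $\ind(Y_K)$ divides $\ind(Y)$.

\subsection{The indices of a K3 surface}

\begin{definition}{\rm (See \cite[Section 1]{Ko})}
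Let $X$ be a proper variety over a field. We denote by $\elw_i(X)$ the positive generator of the ideal of $\Z$ generated by the numbers $\chi(X,\mathcal{F})$, where $\mathcal{F}$ is a coherent sheaf whose support has dimension at most $i$. If $X$ is a surface we put $\elw(X):=(\elw_0(X),\elw_1(X),\elw_2(X))$.
\end{definition}

\begin{proposition}\label{prop: formula}{\rm (Cf. \cite{Ko}, \cite{HT})}
Let $X$ be a K3 surface over a field and let $\elw(X)=(e_0,e_1,e_2)$. Then:
\begin{itemize}
\item $e_0=\ind(X)$, and it divides $24$ and $D\cdot D'$ for all $D,D'\in\Pic(X)$;
\item $e_1=e_0$ if $2e_0$ divides $D^2$ for every $D\in\Pic(X)$, and $e_1=e_0/2$ otherwise;
\item $e_2=\gcd(2,e_1)$.
\end{itemize}
In particular \eqref{eq: admissible} holds.
\end{proposition}
\begin{proof}
The Grothendieck group of the sheaves with support of dimension at most $i$ is generated by the sheaves $\cO_Z$, with $Z$ integral of dimension at most $i$. This gives $e_0=\ind(X)$ and, as $\chi(\cO_X)=2$, also $e_2=\gcd(2,e_1)$. The numbers $24=\deg c_2(X)$ and $D\cdot D'$ are degrees of zero-cycles.

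For an effective divisor $A$ one has $\chi(\cO_A)=-A^2/2$. Every $D\in\Pic(X)$ is a difference $A-B$ of effective divisors, and $D^2/2\equiv A^2/2+B^2/2$ modulo $e_0$. Hence $e_1$ is the greatest common divisor of $e_0$ and of all the numbers $D^2/2$. Since $e_0\mid D^2$, the second statement follows.

Finally, if $e_2=1$ then $e_1$ is odd, so $e_0\mid 6$. Thus $e_0\mid 12e_2$ in all cases.
\end{proof}

Since $e_0$ always divides $D^2$, only the power of 2 in $D^2$ matters in the second statement.

\begin{lemma}\label{lemma: specialization}{\rm (See \cite[Section 20.3]{Fu} and \cite[Chapter 17]{Hu})}
Consider a smooth projective family of K3 surfaces over a discrete valuation ring, with generic fibre $X$ and special fibre $X'$. Then $\ind(X')$ divides $\ind(X)$. The specialization map $\Pic(\overline{X})\ra\Pic(\overline{X'})$ is injective, preserves the intersection form and sends $\Pic(X)$ into $\Pic(X')$.
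\end{lemma}

\begin{corollary}\label{cor: constant}
If $X$ is a K3 surface over $k$, then $\elw(X_{k(t)})=\elw(X)$.
\end{corollary}
\begin{proof}
By base change and by specialization at $t=0$, the two surfaces have the same index and the same set of numbers $D^2$.
\end{proof}

\subsection{Weil restrictions of conics}\label{subsec: Weil}

Let $k$ be a field of characteristic zero and let $\Gamma:=\Gal(\overline{k}/k)$. For a smooth, projective, geometrically connected variety $Y$ over $k$ there is an exact sequence
\begin{equation}\label{eq: beta}
0\longrightarrow\Pic(Y)\longrightarrow\Pic(\overline{Y})^{\Gamma}\stackrel{\beta}{\longrightarrow}\Br(k),
\end{equation}
which is compatible with pull-backs and with field extensions. If $M\in\Pic(\overline{Y})^{\Gamma}$ is effective, the algebra of the endomorphisms of $H^0(\overline{Y},M)$ descends canonically to $k$, and its class is $\beta(M)$ up to sign.

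Let $L$ be an \'etale $k$-algebra of degree $n$. Let $C$ be a smooth conic over $L$, that is, a smooth conic over each factor of $L$, and let $[C]\in\Br(L)$ be its class. The Weil restriction $V:=R_{L/k}C$ satisfies $V(E)=C(E\otimes_kL)$ for every extension $E$ of $k$. Moreover $\overline{V}\simeq(\PP^1)^n$, with one factor for each $k$-homomorphism $L\ra\overline{k}$.

We denote by $F_1,\ldots,F_n$ the classes of the fibres of the $n$ projections. They form a basis of $\Pic(\overline{V})$, and $\Gamma$ permutes them as it permutes the homomorphisms $L\ra\overline{k}$. We put $H:=F_1+\cdots+F_n$, so that $-K_V=2H$. The space $H^0(\overline{V},H)$ is the tensor product of the spaces $H^0(\overline{V},F_j)$. Hence its algebra of endomorphisms descends to the corestriction of the quaternion algebra of $C$, and
\begin{equation}\label{eq: cor}
\beta(H)=\cores_{L/k}[C].
\end{equation}

\subsection{K3 surfaces with prescribed local behaviour}

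We consider $V=R_{L/k}C$ together with a vector bundle $\cN$ on $V$, in one of the following two situations:
\begin{itemize}
\item $n=3$ and $\cN=\cO_V(-K_V)$;
\item $n=4$ and $\cN$ becomes isomorphic to $H\oplus H$ over $\overline{k}$.
\end{itemize}
By the theorems of Bertini and Lefschetz and by adjunction, the zero locus $X$ of a general section of $\cN$ is a K3 surface. We use the same symbol for a class on $\overline{V}$ and for its restriction to $\overline{X}$. On $\overline{X}$ we have $F_i^2=0$ and $F_i\cdot F_j=2$ for $i\neq j$. Thus $H^2=12$ if $n=3$ and $H^2=24$ if $n=4$.

The next statement is obtained by the method of Serre and Terasoma (see \cite{S1}, \cite{T}).

\begin{proposition}\label{prop: approximation}
Let $k$ be a number field and let $(V,\cN)$ be as above. Let $\Sigma$ be a finite set of places of $k$ and, for $v\in\Sigma$, let $\Omega_v$ be a non empty open subset of $H^0(V,\cN)\otimes k_v$. Then there is a section $s\in H^0(V,\cN)$ such that:
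\begin{itemize}
\item $s\in\Omega_v$ for every $v\in\Sigma$;
\item the zero locus $X$ of $s$ is a K3 surface;
\item every class in $\Pic(X)$ is the restriction of a class in $\Pic(\overline{V})^{\Gamma}$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $U$ be the open subset of the affine space $H^0(V,\cN)$ where the zero locus is a smooth surface, and let $\cX\ra U$ be the corresponding family. We fix an embedding $\overline{k}\subset\C$. By the Lefschetz theorem, for every $s\in U(\C)$ the restriction $H^2(V(\C),\Z)\ra H^2(X_s(\C),\Z)$ is injective, with torsion free cokernel.

As $\cN$ is globally generated, $\cX$ is open in a vector bundle over $V$. The projective completion of this bundle is a smooth compactification of $\cX$. Its second cohomology is generated by that of $V$ and by the divisor at infinity, which does not meet $X_s$. By Deligne's theorem of the fixed part \cite[Th\'eor\`eme 4.1.1]{D}, a class in $H^2(X_s(\C),\Z)$ which is invariant under the geometric monodromy comes from $H^2(V(\C),\Q)$. Therefore it comes from $H^2(V(\C),\Z)=\Pic(\overline{V})$.

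Now we consider the representation of the arithmetic fundamental group $\pi_1(U)$ on $H^2(\overline{X}_s,\Q_\ell(1))$. By \cite[Section 10.6]{S1} there is a thin subset of $U(k)$ such that, for $s$ outside it, $\Gamma$ and $\pi_1(U)$ have the same image in this representation. For such an $s$, every class in $\Pic(X_s)$ is invariant under the geometric monodromy. So it is the restriction of a unique class in $\Pic(\overline{V})$, which is $\Gamma$-invariant by uniqueness.

The complement of a thin subset of $U(k)$ is dense in $\prod_{v\in\Sigma}H^0(V,\cN)\otimes k_v$, by \cite[Theorem 3.5.3]{S2} and weak approximation. This concludes the proof.
\end{proof}

\section{Local conditions on the index}\label{sec: local}

In this section we find open sets of sections whose zero locus has index divisible by 2, 3, 4 or 8. No smoothness assumption is needed here.

\subsection{The $p$-adic conditions}

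Let $K$ be a finite extension of $\Q_p$, with uniformizer $\pi$, and let $K_m$ be its unramified extension of degree $m$. Both the conditions below are variants of the classical construction of varieties without points by means of norm forms.

Let $W:=R_{K_3/K}\PP^1$, let $(x:y)$ be the coordinates of $\PP^1$ over $K_3$, and let $N$ denote the norm from $K_3$ to $K$. Then $N(x)$ and $N(y)$ are sections of $H$ on $W$.

\begin{lemma}\label{lemma: three}
If $s\in H^0(W,2H)$ is close enough to
$$s_0:=N(x)N(y)-\pi\,\big(N(x)+N(y)\big)^2,$$
then the index of the zero locus of $s$ is divisible by 3.
\end{lemma}
\begin{proof}
Let $E/K$ be an extension of degree prime to 3. Then $E\otimes K_3$ is an unramified cubic field extension of $E$. We normalize the valuation $v$ by $v(E^*)=\Z$, so that $v(\pi)$ is prime to 3. A point of $W(E)$ is represented by a pair $x,y\in E\otimes K_3$ with $\min(v(x),v(y))=0$.

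If $x$ and $y$ are both units, then $s_0(x,y)$ is a unit. Otherwise exactly one of them is a unit, and so $N(x)+N(y)$ is a unit. In this case the second term of $s_0(x,y)$ has valuation $v(\pi)$. The first term has valuation in $3\Z\cup\{\infty\}$, so the two valuations are different. In both cases $|s_0(x,y)|\geq|\pi|$.

The section $s-s_0$ is a form with coefficients in $K_3$ in the three conjugates of $(x,y)$. If its coefficients have absolute value smaller than $|\pi|$, then $s(x,y)\neq 0$.
\end{proof}

\begin{lemma}\label{lemma: four}
Let $C'$ be a smooth conic over $K_2$, let $C''$ be a smooth conic over $K$, and let $V:=R_{K_2/K}C'\times C''$. There is a non empty open subset of $H^0(V,-K_V)$ such that the zero locus of each of its elements has even index. If $C'(K_2)=\emptyset$, this index is divisible by 4.
\end{lemma}
\begin{proof}
Over a $p$-adic field there are exactly two smooth conics up to isomorphism. So we can write
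$$C':\ N_{K_4/K_2}(z')=b'w'^2,\qquad C'':\ N_{K_2/K}(z'')=b''w''^2,$$
with $b',b''\in\{1,\pi\}$, where $z'$ is a variable in $K_4$ and $z''$ is a variable in $K_2$. Over $\overline{K}$ the variety $V$ is the product of three conics $\zeta_j\eta_j=b_jw_j^2$. Here the $\zeta_j$ and the $\eta_j$ are the conjugates of $z'$ and $z''$, and $w_1,w_2,w_3$ are the conjugates of $w'$ and $w''$. The sections of $-K_V$ are the trilinear forms in the three triples $(\zeta_j,\eta_j,w_j)$. One of them is
$$s_0:=w_1w_2w_3=N_{K_2/K}(w')\,w''.$$

Let $E/K$ be a finite extension of odd residue degree. Then $E\otimes K_2$ and $E\otimes K_4$ are fields. So at a point of $V(E)$ the coordinates $\zeta_j$ and $\eta_j$ are conjugate over $E$, and
$$|\zeta_j|=|\eta_j|=|b_j|^{1/2}|w_j|\leq|w_j|.$$
In particular $w_j\neq 0$. If the coefficients of $s-s_0$ have absolute value smaller than 1, then $|s/s_0-1|<1$ at this point. For such an $s$, every closed point of the zero locus has even residue degree, and so the index is even.

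Suppose that $C'(K_2)=\emptyset$ and let $E$ be the residue field of such a closed point. Then $E$ contains $K_2$, and $C'$ has a point over $E$. Hence $[E:K_2]$ is even and $4\mid[E:K]$.
\end{proof}

\subsection{A condition over $\Q((t))$}

Let $K_0:=\Q((t))$ and $L_0:=K_0(r)$, with $r^4=t$. Let $C_0\subset\PP^2_{\Q}$ be the conic defined by the quadratic form $q(y):=y_1^2+y_2^2+y_3^2$, and let $V_0:=R_{L_0/K_0}(C_0\times_{\Q}L_0)$. By \eqref{eq: cor} we have $\beta(H)=4[C_0]=0$, so $H$ is a line bundle on $V_0$.

\begin{proposition}\label{prop: eight}
There is a non empty $t$-adically open subset of $H^0(V_0,H\oplus H)$ such that the zero locus of each of its elements has index divisible by 8.
\end{proposition}
\begin{proof}
We index the conjugates $i^jr$ of $r$ by $j\in\Z/4\Z$, where $i^2=-1$. In this way $\Gal(\overline{K}_0/K_0)$ acts on $\Z/4\Z$, preserving the partition $\{0,2\}\cup\{1,3\}$. Let $E\subset\overline{K}_0$ be a finite extension of $K_0$. A point of $V_0(E)$ is a quadruple of points $x_j\in C_0(\overline{K}_0)$ such that
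\begin{equation}\label{eq: descent}
\gamma(x_j)=x_{\gamma(j)}\qquad\mbox{for all }\gamma\in\Gal(\overline{K}_0/E).
\end{equation}

\smallskip
{\it The open set.} For $y,y'\in C_0$ we denote by $y*y'\in\PP^2$ the pole of the line through $y$ and $y'$. If $y\neq y'$ it is the cross product $y\times y'$, and $y*y=y$. This defines a symmetric morphism $C_0\times C_0\ra\PP^2$ over $\Q$. It has bidegree $(1,1)$ with respect to an identification of $C_0$ with $\PP^1$ over $\overline{\Q}$, which we fix. We consider the symmetric bilinear forms
$$B_1(y,y'):=y_1y_1'+y_2y_2'+2y_3y_3',\qquad B_2(y,y'):=3y_1y_1'-3y_2y_2'+y_3y_3'.$$
For $h=1,2$, the expression $B_h(x_0*x_2,\,x_1*x_3)$ is a multilinear form on $(\PP^1)^4$ with coefficients in $\overline{\Q}$. Its divisor is Galois invariant, so a non zero multiple $b_h$ of this form belongs to $H^0(V_0,H)$.

Let $s$ be close to $(b_1,b_2)$. Then, up to scalars, the two components of $s$ are multilinear forms with integral coefficients, which reduce to the two forms above.

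Let $(x_j)$ be a zero of $s$ defined over $E$, and let $\bar{x}_j\in C_0(\overline{\Q})$ be the reduction of $x_j$. The points $P:=\bar{x}_0*\bar{x}_2$ and $P':=\bar{x}_1*\bar{x}_3$ satisfy
\begin{equation}\label{eq: reduction}
B_1(P,P')=B_2(P,P')=0.
\end{equation}
We denote by $\epsilon$ the ramification index of $E/K_0$ and by $\kappa$ the residue field of $E$. We have to prove that $8$ divides $[E:K_0]=\epsilon\,[\kappa:\Q]$.

\smallskip
{\it The degree $[\kappa:\Q]$ is even.} If it is odd, then $\kappa$ has a real place, and so $\Gal(\overline{\Q}/\kappa)$ contains a complex conjugation $c$. Let $\gamma\in\Gal(\overline{K}_0/E)$ be a lift of $c$. Since $\gamma(i)=-i$, we have $\gamma(j)=a-j$ for some $a\in\Z/4\Z$.

If $a$ is even, $\gamma$ fixes some $j$. By \eqref{eq: descent}, $\bar{x}_j$ is then a real point of $C_0$, which is impossible. If $a$ is odd, $\gamma$ exchanges $\{0,2\}$ and $\{1,3\}$, so $P'=c(P)$. This contradicts \eqref{eq: reduction}, because $B_1$ is positive definite.

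This proves the claim, and it settles the case $4\mid\epsilon$.

\smallskip
{\it The case $4\nmid\epsilon$.} The inertia group of $E$ acts trivially on $\overline{\Q}$, and it acts on $\Z/4\Z$ through the group of translations by the multiples of $\epsilon$. This group contains the translation by 2. By \eqref{eq: descent} we get $\bar{x}_0=\bar{x}_2=:y$ and $\bar{x}_1=\bar{x}_3=:y'$. Moreover $y=y'$ if $\epsilon$ is odd.

Now $P=y$ and $P'=y'$, and \eqref{eq: reduction} says that $(y_1y_1',y_2y_2',y_3y_3')$ is a multiple of $(7,5,-6)$. If $y=y'$, this multiple is not zero, and thus $q(y)\neq 0$, a contradiction. Therefore $y\neq y'$ and $\epsilon$ is even.

The unordered pair $\{y,y'\}$ is stable under $\Gal(\overline{\Q}/\kappa)$, by \eqref{eq: descent}. So the point of $\PP^2$ given by $\xi:=y\times y'$ is defined over $\kappa$. The vectors $y,y',\xi$ form a basis of $\overline{\Q}{}^3$. Its dual basis for the standard scalar product is $y'/(y\cdot y')$, $y/(y\cdot y')$, $\xi/q(\xi)$. Hence, for any symmetric bilinear form $B$,
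$$\tr(B)=\frac{2B(y,y')}{y\cdot y'}+\frac{B(\xi,\xi)}{q(\xi)}.$$
By \eqref{eq: reduction} we obtain $B_h(\xi,\xi)=\tr(B_h)\,q(\xi)$ for $h=1,2$, that is
$$3\xi_1^2+3\xi_2^2+2\xi_3^2=0,\qquad \xi_1^2=2\xi_2^2.$$
So $\xi_2\neq 0$, $(\xi_1/\xi_2)^2=2$ and $(\xi_3/\xi_2)^2=-9/2$. It follows that $\kappa$ contains $\Q(\sqrt{2},\sqrt{-2})$. Thus $4\mid[\kappa:\Q]$ and, as $\epsilon$ is even, $8\mid[E:K_0]$.
\end{proof}

\section{K3 surfaces with prescribed indices}\label{sec: global}

We now combine the conditions of Section \ref{sec: local}. We first work over a number field, where we obtain the ten triples with $e_0\mid 12$, and then over $\Q(t)$.

\subsection{K3 surfaces over number fields}

Let $k$ be a number field.

\begin{proposition}\label{prop: odd}
For $a\in\{1,2\}$ and $m\in\{1,3\}$ there is a K3 surface $X$ over $k$ with $\elw(X)=(am,m,1)$.
\end{proposition}
\begin{proof}
Let $C$ be a conic of index $a$ and let $S$ be a Severi--Brauer surface of index $m$ over $k$. Let $X$ be a smooth anticanonical divisor of $C\times S$. It is a K3 surface which maps to both factors, so $am\mid\ind(X)$.

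The surface $\overline{X}$ has bidegree $(2,3)$ in $\PP^1\times\PP^2$. The pull-backs $F$ and $h$ of the two hyperplane classes satisfy $F\cdot h=3$ and $h^2=2$, and the classes $aF$ and $mh$ lie in $\Pic(X)$. Hence $\ind(X)$ divides $\gcd(24,3am,2m^2)=am$. Since $(mh)^2/2=m^2$ is odd, Proposition \ref{prop: formula} gives $e_1=m$ and $e_2=1$.
\end{proof}

For the next six triples we fix two distinct finite places $\fp$ and $\fq$ of $k$. For $m\in\{1,3\}$ we choose an \'etale cubic $k$-algebra $L$ as follows:
\begin{itemize}
\item if $m=1$, then $L=L'\times k$, where $L'$ is a quadratic field extension in which $\fq$ is inert;
\item if $m=3$, then $L$ is a cubic field extension in which $\fp$ is inert and $\fq$ is unramified, with two places above it.
\end{itemize}
These algebras exist by weak approximation and Krasner's lemma. In both cases $L$ has two places $\fq'$ and $\fq''$ above $\fq$, of degree 2 and 1 respectively.

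We consider conics $C$ over $L$ which are split at the infinite places and, if $m=3$, at the place above $\fp$. We distinguish three types:
\begin{itemize}
\item[(a)] $C$ is split;
\item[(b)] $C$ is not split at $\fq'$, and $\cores_{L/k}[C]=0$;
\item[(c)] $C$ is not split at $\fq'$, and it is split at $\fq''$.
\end{itemize}
All three types exist. Indeed a conic over a number field can be ramified at any even set of finite places, and the corestriction adds the local invariants above each place.

If $m=3$, we take $C$ ramified exactly at $\fq'$ and $\fq''$ for type (b). For type (c) we take it ramified exactly at $\fq'$ and at one finite place which is not above $\fp$ or $\fq$. If $m=1$, let $\alpha\in\Br(L')$ be the class of a conic ramified at $\fq'$ and at one other finite place. We take $[C]=(\alpha,\cores_{L'/k}\alpha)$ for type (b) and $[C]=(\alpha,0)$ for type (c).

\begin{proposition}\label{prop: even}
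The threefold $V=R_{L/k}C$ contains an anticanonical K3 surface $X$ with
$$\elw(X)=\left\{\begin{array}{ll}(2m,2m,2)&\mbox{if $C$ is of type {\rm (a)},}\\
(4m,2m,2)&\mbox{if $C$ is of type {\rm (b)},}\\
(4m,4m,2)&\mbox{if $C$ is of type {\rm (c)}.}\end{array}\right.$$
\end{proposition}
\begin{proof}
We apply Proposition \ref{prop: approximation} with the open set of Lemma \ref{lemma: four} at $\fq$ and, if $m=3$, with the open set of Lemma \ref{lemma: three} at $\fp$. The index of the resulting surface $X$ is divisible by $2m$, and by $4m$ for the types (b) and (c).

To bound the index from above, we put $k':=k$ if $m=1$ and $k':=L$ if $m=3$. Then $[k':k]=m$ and $L\otimes_kk'=M\times k'$, with $M$ an \'etale quadratic $k'$-algebra. Correspondingly $V_{k'}=Q\times C''$, where $Q=R_{M/k'}C_M$ and $C''$ is a conic over $k'$. If $z$ is a closed point of $Q$, the intersection of $X_{k'}$ with the curve $\{z\}\times C''$ is a zero-cycle class on $X_{k'}$ of degree $2\deg z$. So
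$$\ind(X)\mid 2m\ind(Q).$$

For type (a) we have $\ind(Q)=1$. In general $\ind(Q)\leq 2$. To see this, consider the finitely many places $v$ of $k'$ above which $C_M$ is ramified. They are finite places, so we can choose a quadratic extension $E/k'$ such that, for each of them, $E\otimes k'_v$ is a field which is not isomorphic to $M\otimes k'_v$. Then $E\otimes M$ has local degree 2 over $M$ at all the places above $v$. Hence it splits $C_M$, and $Q(E)\neq\emptyset$. This shows that $\ind(X)$ is as stated.

It remains to compute $e_1$. For type (b), the class $H$ lies in $\Pic(X)$ by \eqref{eq: beta} and \eqref{eq: cor}. Since $H^2=12$ is not divisible by 8, we get $e_1=e_0/2$.

For the other two types, let $D\in\Pic(X)$. It is the restriction of a class in $\Pic(\overline{V})$ which is invariant under a decomposition group at $\fq$. So, for a suitable numbering,
$$D=x(F_1+F_2)+yF_3,\qquad D^2=4x^2+8xy,$$
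where $x,y\in\Z$ and $F_1,F_2$ correspond to $\fq'$. In particular $4\mid D^2$, which gives $e_1=e_0$ for type (a).

For type (c), we apply \eqref{eq: cor} to the two factors of $V_{k_{\fq}}$. It shows that the local invariant of $\beta(D)$ at $\fq$ is $x/2$. As $\beta(D)=0$, the integer $x$ is even. Hence $16\mid D^2$ and again $e_1=e_0$.
\end{proof}

Propositions \ref{prop: odd} and \ref{prop: even} cover the first two rows of the table in the Introduction, and so they prove the following.

\begin{theorem}\label{theorem: number fields}
Let $k$ be a number field and let $(e_0,e_1,e_2)$ be a triple which satisfies \eqref{eq: admissible} and $e_0\mid 12$. Then there is a K3 surface $X$ over $k$ such that $\elw(X)=(e_0,e_1,e_2)$.
\end{theorem}

\begin{remark}{\rm For $k=\Q$ and $m=3$ one can take $L=\Q[x]/(x^3-x-1)$, $\fp=3$ and $\fq=5$. If $C$ is the conic ramified at the two primes above 5, then $R_{L/\Q}C$ contains K3 surfaces of degree 12 in $\PP^7_{\Q}$ on which every closed point has degree divisible by 12.}
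\end{remark}

\subsection{K3 surfaces over $\Q(t)$}

Let $K:=\Q(t)$. For $m\in\{1,3\}$ we put $L:=K[r]/(f_m)$, where
$$f_1:=r^4-t,\qquad f_3:=r^4-t(1+r).$$
Both polynomials are of Eisenstein type at $t=0$. For $\lambda\in\{1,\,1+3r\}$ let $C$ be the conic $y_1^2+y_2^2+\lambda y_3^2=0$ over $L$, and let $V:=R_{L/K}C$.

The conic $C$ splits over $L(i)$, so $H$ is a line bundle on $V_{K(i)}$. We denote by $\cN$ its push-forward to $V$. This bundle of rank 2 becomes isomorphic to $H\oplus H$ over every extension of $K$ which splits $\beta(H)$.

The class of $C$ is the quaternion symbol $(-1,-\lambda)$. So \eqref{eq: cor} and the projection formula give $\beta(H)=(-1,N_{L/K}(\lambda))$. The norm of $1+3r$ is $81f_m(-1/3)$, which equals $1-81t$ if $m=1$ and $1-54t$ if $m=3$. At the zero of this polynomial the symbol has residue $-1$, which is not a square in $\Q$. Therefore
\begin{equation}\label{eq: beta H}
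\beta(H)=0\ \mbox{ if }\lambda=1,\qquad \beta(H)\mbox{ has order 2 }\mbox{ if }\lambda=1+3r.
\end{equation}

\begin{proposition}\label{prop: Qt}
There is a section of $\cN$ whose zero locus is a K3 surface $X$ with
$$\elw(X)=\left\{\begin{array}{ll}(8m,4m,2)&\mbox{if }\lambda=1,\\
(8m,8m,2)&\mbox{if }\lambda=1+3r.\end{array}\right.$$
\end{proposition}
\begin{proof}
We prescribe the section at the two places $t=0$ and $t=2$ of $K$.

\smallskip
{\it The place $t=0$.} The algebra $L\otimes_K\Q((t))$ is the field $\Q((r))$. In this field $1+r$ is a fourth power and $1+3r$ is a square. So it is generated over $\Q((t))$ by a fourth root of $t$, and over it $C$ is isomorphic to $C_0$. Hence over $\Q((t))$ the pair $(V,\cN)$ is the pair $(V_0,H\oplus H)$ of Proposition \ref{prop: eight}. Let $\Omega_0$ be the open set given by that proposition.

\smallskip
{\it The place $t=2$.} Let $A$ be the local ring of $\Q[t]$ at $t=2$. The polynomials $r^4-2$ and $r^4-2r-2$ are irreducible over $\Q$, and the norm of $\lambda$ is a unit of $A$. So $A[r]/(f_m)$ is \'etale over $A$ and $C$ extends to a smooth conic over it. Thus $V$ extends to a smooth projective scheme $\mathcal{V}$ over $A$, and $\cN$ extends to $\mathcal{V}$ by the same construction as above. The special fibre $V'$ is the Weil restriction of a conic over a quartic number field $L'$, and so $\Pic(\overline{V'})^{\Gal(\overline{\Q}/\Q)}=\Z H$.

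Suppose that $m=3$. Modulo 3 we have
$$r^4-2r-2\equiv(r-1)(r^3+r^2+r+2),$$
and the cubic factor is irreducible. So $L'\otimes\Q_3$ is the product of $\Q_3$ and of its unramified cubic extension. The conic is split over both factors, because $\lambda\equiv 1$ modulo 3. Therefore $V'_{\Q_3}=\PP^1\times W$, with $W$ as in Lemma \ref{lemma: three}.

If $(u:v)$ are the coordinates of $\PP^1$, a section of $\cN=H\oplus H$ on $V'_{\Q_3}$ has the form
$$(ua_{11}+va_{12},\ ua_{21}+va_{22}),\qquad a_{hj}\in H^0(W,H).$$
Its zero locus maps to the divisor $a_{11}a_{22}-a_{12}a_{21}=0$ of $W$. For
$$a_{11}=N(x),\quad a_{22}=N(y),\quad a_{12}=N(x)+N(y),\quad a_{21}=3\big(N(x)+N(y)\big)$$
this determinant is the section $s_0$ of Lemma \ref{lemma: three}. So there is a non empty 3-adically open set of sections whose zero locus has index divisible by 3.

We apply Proposition \ref{prop: approximation} to $V'$, with this open set if $m=3$ and with no local condition if $m=1$. We obtain a section $s'$ whose zero locus is a K3 surface $X'$ over $\Q$ such that
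$$m\mid\ind(X'),\qquad\Pic(X')\subset\Z H.$$

\smallskip
{\it The surface $X$.} The higher cohomology of $\cN$ vanishes on the fibres of $\mathcal{V}$. So $H^0(\mathcal{V},\cN)$ is a free $A$-module which surjects onto $H^0(V',\cN)$. By weak approximation in $K$, there is $s\in H^0(\mathcal{V},\cN)$ which reduces to $s'$ and lies in $\Omega_0$.

The zero locus of $s$ is smooth over $A$ along $X'$, by the Jacobian criterion, and hence everywhere, by properness. So its generic fibre $X$ is a K3 surface. By Proposition \ref{prop: eight} and Lemma \ref{lemma: specialization}, $8m$ divides $\ind(X)$.

If $m=3$ this gives $\ind(X)=24$. If $m=1$, then $V$ becomes $(\PP^1)^4$ over the extension $K(i,r)$, which has degree 8. As $F_1\cdot F_2=2$, the surface $X$ has a zero-cycle of degree 16, and $\ind(X)=8$.

If $\lambda=1$, then $H\in\Pic(X)$ by \eqref{eq: beta H}. Since $H^2=24$ is not divisible by 16, we get $e_1=e_0/2$.

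If $\lambda=1+3r$, let $D\in\Pic(X)$. It specializes to $nH$ for some integer $n$, so $D=nH$ by Lemma \ref{lemma: specialization}. Now $n\beta(H)=0$, and $n$ is even by \eqref{eq: beta H}. Hence $96\mid D^2$ and $e_1=e_0$.
\end{proof}

\begin{theorem}\label{theorem: main}
For a triple $(e_0,e_1,e_2)$ of positive integers the following are equivalent:
\begin{itemize}
\item[$(i)$] it satisfies \eqref{eq: admissible};
\item[$(ii)$] it equals $\elw(X)$ for a K3 surface $X$ over some field;
\item[$(iii)$] it equals $\elw(X)$ for a K3 surface $X$ over $\Q(t)$.
\end{itemize}
\end{theorem}
\begin{proof}
It is clear that $(iii)$ implies $(ii)$, and $(ii)$ implies $(i)$ by Proposition \ref{prop: formula}. Assume $(i)$. If $e_0\mid 12$, we apply Theorem \ref{theorem: number fields} with $k=\Q$ and then Corollary \ref{cor: constant}. The other four triples are given by Proposition \ref{prop: Qt}.
\end{proof}

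\section{Remarks on index 8 over local and global fields}\label{sec: remarks}

The results of this section are independent of the previous constructions. They explain why the field $\Q((t))$ in Proposition \ref{prop: eight} cannot be replaced by a $p$-adic field.

The first one is a variant, for finite residue fields, of the argument of \cite{ELW}. For del Pezzo surfaces of degree 4 its conclusion was proved by Creutz and Viray in \cite{CV}.

\begin{proposition}\label{prop: local bound}
Let $X$ be a smooth, projective, geometrically connected surface over a local field $K$. Then $\ind(X)$ divides $6\chi(\cO_X)$. In particular the index of a K3 surface over $K$ divides 12.
\end{proposition}
\begin{proof}
We can assume that $K$ is non archimedean. By \cite{CP}, $X$ has a regular, proper and flat model over the ring of integers of $K$. Let $\sum_hm_hY_h$ be its special fibre, and let $f_h$ be the number of geometric components of $Y_h$. By \cite[Theorem 8.2]{GLL} and the Lang--Weil estimates, $\ind(X)=\gcd_h(m_hf_h)$.

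We make an unramified base change whose degree is divisible by all the $f_h$. The model stays regular, and each $Y_h$ splits into $f_h$ conjugate prime divisors $Y_{hj}$. For an effective divisor $D$ supported on the new special fibre $X_0$, we put $P(D):=\chi(\cO_D)$. For each component $Y$ of $X_0$ we have
$$P(D+Y)-P(D)=\chi(Y,\cO(-D)|_Y).$$
By Snapper's theorem (see \cite[Chapter I]{Kl}) the right hand side is a polynomial of degree at most 2 in the coefficients of $D$. So $P$ is a polynomial of degree at most 3, with $P(0)=0$. Let $P_1$ be its linear part.

The polynomial $n\mapsto P(nY)$ takes integer values, so it is an integral combination of $\binom{n}{1}$, $\binom{n}{2}$ and $\binom{n}{3}$. Hence $6P_1(Y)\in\Z$. Moreover $P_1$ takes the same value on conjugate components. Since $X_0$ is a principal divisor, $P(nX_0)=n\chi(\cO_X)$. We conclude that
$$6\chi(\cO_X)=6P_1(X_0)=\sum_hm_hf_h\cdot 6P_1(Y_{h1}),$$
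which is a multiple of $\ind(X)$.
\end{proof}

So a K3 surface over a number field with index divisible by 8 would violate the local-global principle for zero-cycles of degree 12. Over a global function field we can say more. Recall that the integral Tate conjecture for 1-cycles on a smooth projective threefold $\cX$ over a finite field of odd characteristic predicts that the cycle class map
\begin{equation}\label{eq: Tate}
\CH^2(\cX)\otimes\Z_2\longrightarrow H^4(\cX,\Z_2(2))
\end{equation}
is surjective.

\begin{proposition}\label{prop: function fields}
Let $\cX$ be a smooth, projective, geometrically connected threefold over a finite field of odd characteristic. Suppose that it has a morphism to a curve whose generic fibre is a K3 surface $X$. If \eqref{eq: Tate} is surjective, then $\ind(X)$ divides 12.
\end{proposition}
\begin{proof}
The \'etale cohomology $H^*(\cX,\Z/2)$ satisfies Poincar\'e duality in dimension 7. The Wu classes $v_j\in H^j(\cX,\Z/2)$ are defined by $\Sq^j(x)=v_jx$ for all $x\in H^{7-j}(\cX,\Z/2)$. Let $\alpha\in H^1(\cX,\Z/2)$ be the class of $-1$, so that $\alpha^2=0$, and let $c_j$ be the Chern classes of $\cX$. The Wu formula of Feng \cite[Sections 5 and 6]{Fe} reads
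$$\Sq\Big(\sum_jv_j\Big)=(1+\alpha)(1+c_2)+c_1+c_3.$$

In degrees 1, 2 and 3 it gives $v_1=\alpha$, $v_2=c_1$ and $v_3=\Sq^1(v_2)$. As $\Sq^1\Sq^1=0$, in degree 4 it gives $v_4=c_2+c_1^2$. On the other hand $v_4=0$, because $\Sq^4$ vanishes on $H^3$. So $c_2+c_1^2=2z$ for some $z\in H^4(\cX,\Z_2(2))$.

The restriction of $z$ to $H^4(\overline{X},\Z_2(2))=\Z_2$ is 12. The restriction of any class in the image of \eqref{eq: Tate} lies in $\ind(X)\Z_2$. Hence 8 does not divide $\ind(X)$, and $\ind(X)$ divides 12.
\end{proof}

\end{document}
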